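\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\title{Endpoint sparse domination for variations and jumps\\ of functional calculus without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove $(p_0,q_0)$ sparse bounds for the $q$-variation and the jump counting function of $\{\varphi(tL)\}_{t>0}$ on spaces of homogeneous type. The semigroup is assumed to satisfy generalized Gaussian estimates, but it need not be positive or dominated by positive operators. For self-adjoint $L$ we reach the critical regularity $\nu(1/p_0-1/q_0)+1/2$ and find the largest admissible Besov space of that order. The critical Sobolev space is admissible exactly when $(p_0,q_0)\ne(1,\infty)$. Counterexamples show that the conditions are optimal for every doubling dimension $\nu\ge1$. Applications include Bochner-Riesz means at the critical index and elliptic operators with complex coefficients.
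\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
For a complex function $Y$ on a subset of $\R$, put
$$\|Y\|_{V^q}=\sup|Y|+\sup_{s_0<s_1<\cdots}\Big(\sum_i|Y(s_i)-Y(s_{i-1})|^q\Big)^{1/q}.$$
Let $N_\lambda(Y)$ be the supremum of the $J$ for which there are $s_1<s_1'\le\dots\le s_J<s_J'$ with $|Y(s_i')-Y(s_i)|>\lambda$ for all $i$. With $q>2$ fixed, we treat both quantities together through
$$\cV_\lambda(Y)=\|Y\|_{V^q}+\lambda N_\lambda(Y)^{1/2}.$$
For martingales, the first term was estimated by L\'epingle \cite{L76}, and the second by Pisier and Xu \cite{PX} and Bourgain \cite{B89}. Le Merdy and Xu \cite{LMX} proved variational inequalities for contractively regular analytic semigroups, and Deleaval and Kriegler \cite{DK} passed to spectral multipliers. The recent Hilbert space approach of Langowski, Mirek, Wright and Wr\'obel \cite{LMWW} concerns positivity preserving operators. Without positivity even the maximal inequality is delicate. For elliptic operators with complex coefficients, Carbonaro and Dragi\v cevi\'c \cite{CD} proved it in a range determined by $p$-ellipticity.

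Let $X$ be a space of homogeneous type with doubling exponent $\nu$, and write $\av f_{s,E}=(|E|^{-1}\int_E|f|^s\,d\mu)^{1/s}$. Let $m\ge2$ and $1\le p_0<2<q_0\le\infty$. The generalized Gaussian estimate is the inequality
\begin{equation}\tag{GGE$_{p_0,q_0,m}$}
\av{e^{-tL}f}_{q_0,B_2}\le C\exp\Big(-c\big(d(B_1,B_2)/t^{1/m}\big)^{m/(m-1)}\Big)\av f_{p_0,B_1}
\end{equation}
for balls $B_1,B_2$ of radius $t^{1/m}$ and $f$ supported in $B_1$. Bernicot, Frey and Petermichl \cite{BFP} developed sparse domination in this setting. An operator $T$ belongs to $S(p_0,q_0)$ if, for all bounded $f,g$ with bounded support, $|\av{Tf,g}|$ is at most a constant times
$$\Lambda(f,g)=\sum_b\sum_{Q\in\mathcal S_b}|Q|\av f_{p_0,Q}\av g_{q_0',Q}.$$
Here $b$ runs over a fixed finite set of dyadic systems, and the $\mathcal S_b$ are uniformly sparse families that may depend on $f,g$.

Our starting point is the work of Y.~Chen \cite{Ch}. Put
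$$\beta_0=\nu(1/p_0-1/q_0)+1/2 .$$
Chen proved that the $q$-variation of $\varphi(tL)$ belongs to $S(p_0,q_0)$ for $\varphi=\varphi(0)e^{-(\cdot)}+\varphi_0$ in two cases. In the first, $L$ is injective and accretive and $\varphi_0\in H_0^\infty$. In the second, $L$ is non-negative self-adjoint and $\varphi_0\circ\exp\in W^{\beta,2}$ with $\beta>\beta_0$. Both theorems assume that $e^{-tL}$ is dominated by positive $L^2$ contractions satisfying (GGE$_{p_0,q_0,m}$); this is removed there only in the second case with $\varphi(0)=0$. An example with $\nu=1$ excludes $\beta<\beta_0$, and $\beta=\beta_0$ is left open.

Endpoint sparse bounds for Euclidean Fourier multipliers were obtained by Beltran, Roos and Seeger \cite{BRS1,BRS2}. See also \cite{BR26} for sparse bounds for individual Bochner-Riesz means of elliptic operators, and \cite{MS26} for endpoint maximal estimates on closed manifolds.

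\subsection{Main results}
We first remove the domination hypothesis and add the jump inequality with exponent $1/2$. The notation for functional calculus is recalled in Section 2.2.

\begin{thm}\label{A}
Let $L$ be $\omega$-sectorial on $L^2(X)$, $\omega<\pi/2$, with a bounded $H^\infty$ calculus, and assume \textnormal{(GGE$_{p_0,q_0,m}$)}. Let $\varphi(z)=\varphi(0)e^{-z}+\varphi_0(z)$, where $\varphi_0\in H_0^\infty(\Sigma_\vartheta)$ for some $\vartheta>\omega$. Then for $q>2$ and bounded $f,g$ with bounded support there are sparse families such that
\begin{equation}\label{main}
\sup_{\lambda>0}\int_X\cV_\lambda(\varphi(tL)f:t>0)\,|g|\,d\mu\le C\Lambda(f,g).
\end{equation}
\end{thm}

This covers every $\omega$-accretive operator satisfying (GGE$_{p_0,q_0,m}$), whether injective or not. For the endpoint, let $\Lambda^\beta_{2,r}=\{\varphi:\varphi\circ\exp\in B^\beta_{2,r}(\R)\}$. The class $\Lambda^\beta$ of \cite{Ch} is $\Lambda^\beta_{2,2}$. Define
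$$r_0=\begin{cases}\infty,&p_0>1,\ q_0<\infty,\\ p_0',&p_0>1,\ q_0=\infty,\\ q_0,&p_0=1,\ q_0<\infty,\\ 1,&p_0=1,\ q_0=\infty.\end{cases}$$

\begin{thm}\label{B}
Let $L$ be non-negative self-adjoint and satisfy \textnormal{(GGE$_{p_0,q_0,m}$)}. Let $\varphi(\xi)=\varphi(0)e^{-\xi}+\varphi_0(\xi)$ with $\varphi_0\in\Lambda^{\beta_0}_{2,r_0}$. Then \eqref{main} holds for $q>2$, with $C\lesssim|\varphi(0)|+\|\varphi_0\|_{\Lambda^{\beta_0}_{2,r_0}}$.
\end{thm}

In both theorems one may take $q=2$ if $\varphi(0)=0$. Neither index in Theorem \ref{B} can be improved, even for a single multiplier and a Markov semigroup.

\begin{thm}\label{C}
For each real $\nu\ge1$ there are a space $X$ with doubling exponent $\nu$ and a non-negative self-adjoint $L$, generating a Markov semigroup with \textnormal{(GGE$_{1,\infty,2}$)}, with the following property. Let $1\le p_0<2<q_0\le\infty$. If $\beta<\beta_0$, or if $\beta=\beta_0$ and $r>r_0$, then $\varphi(L)\notin S(p_0,q_0)$ for some bounded continuous $\varphi\in\Lambda^\beta_{2,r}$.
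\end{thm}

Thus the theorem of \cite{Ch} extends to $\beta=\beta_0$ if and only if $(p_0,q_0)\ne(1,\infty)$. Optimality refers to the whole class of operators; particular operators can require less regularity.

\begin{cor}\label{D}
In either Theorem \ref{A} or Theorem \ref{B}, let $p_0<p<q_0$ and $w\in A_{p/p_0}\cap RH_{(q_0/p)'}$. With $\alpha=\max\{1/(p-p_0),(q_0-1)/(q_0-p)\}$,
$$\sup_{\lambda>0}\|\cV_\lambda(\varphi(tL)f:t>0)\|_{L^p(w)}\lesssim\big([w]_{A_{p/p_0}}[w]_{RH_{(q_0/p)'}}\big)^\alpha\|f\|_{L^p(w)}.$$
\end{cor}

\begin{cor}\label{E}
Let $L$ be as in Theorem \ref{B}, with $p_0>1$ and $q_0<\infty$, and let $\delta=\nu(1/p_0-1/q_0)$. Then \eqref{main} and Corollary \ref{D} hold for the families $(I-tL)_+^\delta$ and $(I+tL)^{-\delta-1/2}e^{itL}$.
\end{cor}

In \cite{Ch}, domination supplies both the $L^2$ variational bound and a Cotlar inequality for $V^q$-valued functions. We replace both by a time change. The orbit is parametrized by a regularized square function, and Kolmogorov's chaining is applied in the new time. The model is the comparison with Brownian motion behind L\'epingle's inequality. Since there is no filtration adapted to $L$, we have to control the commutator of $L$ with the clock. The endpoint uses a self-improvement of the Gaussian estimates and square function bounds related to Fefferman's theorem on $g_\lambda^*$ \cite{Fe}.

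Section 2 contains the preliminary estimates. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 3, 4 and 5, and Section 6 contains the applications. We write $M$ for the Hardy-Littlewood maximal operator, $M_sf=M(|f|^s)^{1/s}$, $\delta_s=1/s-1/2$ and $t_k=2^{-km}$. Functions may take values in a Hilbert space, whose norm is then denoted by $|\cdot|$.

\section{Preliminary}
\subsection{Spaces of homogeneous type}
Let $(X,d)$ be a metric space with a Borel measure $\mu$, write $|E|=\mu(E)$, and assume
$$0<|B(x,r)|\le C(r/s)^\nu|B(x,s)|<\infty\qquad(r\ge s>0).$$
Relabelling the generations of a dyadic system \cite{HK} gives nested partitions $\cP_k$, $k\in\Z$. Each $Q\in\cP_k$ has diameter at most $2^{-k}$ and contains a ball of radius $c2^{-k}$. A cube always carries its generation as a label, and $Q_k(x)$ is the cube of $\cP_k$ containing $x$. For points or sets put $\rho_k(E,F)=1+2^kd(E,F)$. For $P,P'\in\cP_k$, doubling gives $|P'|\lesssim\rho_k(P,P')^\nu|P|$, and $\sum_{P'}\rho_k(P,P')^{-a}\lesssim1$ when $a>\nu$.

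Fix $D=5\nu+1$ and define
$$E_k^sf(x)=\av f_{s,Q_k(x)},\qquad[f]_{s,k}(x)=\sup_{P\in\cP_k}\rho_k(x,P)^{-D}\av f_{s,P}.$$
For $Q\in\cP_n$ put $Q^*=\{x:d(x,Q)<2^{-n}\}$, $w_Q=\rho_n(\cdot,Q)^{\nu-D}$, and
$$\|f\|_{s,Q}=\Big(\frac1{|Q|}\int_X|f|^sw_Q\,d\mu\Big)^{1/s}.$$
The following inequalities, for $1\le s\le2$, follow from the definitions and doubling:
\begin{gather}
E_k^sf\le[f]_{s,k}\lesssim M_sf,\qquad[f]_{s,k}(y)\le\rho_k(x,y)^D[f]_{s,k}(x),\label{e1}\\
[f]_{s,k}(x)\lesssim\|f\|_{s,Q_k(x)},\qquad\|[f]_{2,k}\|_2\lesssim\|f\|_2,\label{e2}\\
[f\chi_{X\setminus Q^*}]_{s,l}(x)\lesssim2^{-(l-n)/2}\|f\|_{s,Q}\qquad(x\in Q\in\cP_n,\ l\ge n),\label{e3}\\
\av{E_k^sf}_{2,Q}\lesssim2^{(k-l)\nu\delta_s}\av f_{s,Q}\qquad(Q\in\cP_l,\ l\le k).\label{e4}
\end{gather}
For \eqref{e3}, use \eqref{e2} and $\rho_l(x,z)\gtrsim2^{l-n}\rho_n(z,Q)$ for $z\notin Q^*$. For \eqref{e4}, interpolate between $\av{E_k^sf}_{s,Q}=\av f_{s,Q}$ and $\sup_QE_k^sf\lesssim2^{(k-l)\nu/s}\av f_{s,Q}$.

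\subsection{Functional calculus and the spaces $\Lambda^\beta_{2,r}$}
Let $\Sigma_\vartheta=\{z\neq0:|\arg z|<\vartheta\}$. The class $H_0^\infty(\Sigma_\vartheta)$ consists of the holomorphic functions that are $O(\min\{|z|,|z|^{-1}\}^\epsilon)$ for some $\epsilon>0$. A bounded $H^\infty$ calculus means that $\|\psi(L)\|_{2\to2}\le C_\vartheta\|\psi\|_\infty$ for such $\psi$ and every $\vartheta>\omega$. Accretive operators have this property, and it passes to $L^*$. It implies
\begin{equation}\label{quad}
\sum_k\|\psi(t_kL)f\|_2^2+\int_0^\infty\|\psi(tL)f\|_2^2\,\frac{dt}t\lesssim\|f\|_2^2;
\end{equation}
see \cite[Chapter 7]{H06}. We have $L^2=\ker L\oplus\overline{\operatorname{Ran}L}$, and $\psi(L)$ vanishes on $\ker L$.

Put $H=L^2(\R_+,dt/t)$. Cutting the $\log t$ axis into intervals of length $1/R$ gives
\begin{equation}\label{sob}
\|Y\|_{V^2}\lesssim R^{1/2}|Y|_H+R^{-1/2}|tY'|_H .
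\end{equation}
An orbit in $W^{1,2}(I;L^2(X))=L^2(X;W^{1,2}(I))$ has a version that is continuous for a.e.\ $x$. We always use such versions.

Write $\varphi=\sum_{j\ge0}\varphi_j$ for the Littlewood-Paley decomposition in the variable $\log t$, with $\varphi_j(0)=0$. Then
$$\|\varphi\|_{\Lambda^\beta_{2,r}}=\big\|(2^{j\beta}|\varphi_j|_H)_j\big\|_{\ell^r},\qquad|(t\partial_t)^a\varphi_j|_H\lesssim2^{ja}|\varphi_j|_H.$$
Suppose that $\beta>0$, $R_{k+1}\ge2R_k\ge2$, and $\|\phi_k\|_{\Lambda^a}\le C_aR_k^{a-\beta}$ for all integers $a\ge0$. Then $2^{j\beta}|(\phi_k)_j|_H\lesssim\min\{(2^j/R_k)^\beta,R_k/2^j\}$, and Schur's test gives
\begin{equation}\label{lac}
\Big\|\sum_k\epsilon_k\phi_k\Big\|_{\Lambda^\beta_{2,r}}\lesssim\|\epsilon\|_{\ell^r}\qquad(1\le r\le\infty).
\end{equation}

\subsection{Generalized Gaussian estimates}
Until the end of Section 4, $L$ satisfies the hypotheses of Theorem \ref{A}. Let $p_1<2<q_1$ be any exponents for which (GGE$_{p_1,q_1,m}$) holds. We use two standard consequences; see \cite{BK05,B07} and \cite[Section 2.3]{Ch}. The operators $(tL)^ie^{-tL}$ satisfy the same estimate. Also, for measurable $E,F$ and $z$ in a closed subsector of $\Sigma_{\pi/2-\omega}$,
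\begin{equation}\label{DG}
\|\chi_Ee^{-zL}\chi_F\|_{2\to2}\lesssim\exp\big(-c(d(E,F)^m/|z|)^{1/(m-1)}\big).
\end{equation}

Call a linear operator $T$ \emph{local at scale $k$} if, for all $a>0$ and $P\in\cP_k$,
$$\av{Tf}_{q_1,P}\le C_a\sup_{P'\in\cP_k}\rho_k(P,P')^{-a}\av f_{p_1,P'}.$$
In families the constants are understood to be uniform. The operators $(tL)^ie^{-tL}$ with $t\sim t_k$ are local at scale $k$. Their adjoints are local with the exponents $(q_1',p_1')$. By Minkowski's inequality, locality extends to Hilbert space-valued functions. For such $T$, $p_1\le s\le2$ and $l\le k$, we have
\begin{equation}\label{loc}
\|Tf\|_2\lesssim\|E_k^sf\|_2,\qquad[Tf]_{2,l}\lesssim[E_k^sf]_{2,l}\lesssim2^{(k-l)\nu\delta_s}[f]_{s,l}.
\end{equation}
Indeed, Schur's test gives $\|\chi_ET(f\chi_F)\|_2\lesssim\rho_k(E,F)^{-a}\|\chi_FE_k^sf\|_2$ for unions $E,F$ of cubes of $\cP_k$. Take $E=F=X$, or take $E,F\in\cP_l$, sum over $F$ and use \eqref{e4}.

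Fix an integer $N$ with $m(N-2)>D+2\nu$, and put
$$\Phi(z)=e^{-z}\sum_{i<N}\frac{z^i}{i!},\qquad\Phi_k=\Phi(4t_kL),\qquad\Delta_k=t_kLe^{-t_kL}.$$
Since $-\Phi'(z)=z^{N-1}e^{-z}/(N-1)!$, we have
\begin{equation}\label{fact}
\Phi_k-\Phi_{k-1}=\Delta_k\Theta(t_kL)\Delta_k,\qquad\Theta(z)=\frac{z^{N-2}}{(N-1)!}\int_4^{2^{m+2}}\tau^{N-1}e^{-(\tau-2)z}\,d\tau.
\end{equation}
The operators $\Phi_k$, $\Delta_k$ and $\Theta(t_kL)$ are local at scale $k$. The formulas for $\Phi$ and $\Phi'$ also show that
\begin{equation}\label{canc}
\begin{aligned}
&2^{(l-k)mN}(I-\Phi_l)\Delta_k\ \text{ is local at scale $k$}&&(l\ge k),\\
&2^{(k-l)m}\Phi_l\Delta_k\ \text{ is local at scale $l$}&&(l\le k).
\end{aligned}
\end{equation}
The first statement remains true with $e^{-tL}$, $t\sim t_k$, in place of $\Delta_k$.

The next lemma is an application of Gehring's argument \cite{Ge}; compare the non-local versions in \cite{ABES}.

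\begin{lem}\label{gehring}
The estimate \textnormal{(GGE$_{p_0,q_0,m}$)} implies \textnormal{(GGE$_{p_1,q_1,m}$)} for some $p_1\le p_0$ and $q_1\ge q_0$, where $p_1<p_0$ unless $p_0=1$, and $q_1>q_0$ unless $q_0=\infty$.
\end{lem}
\begin{proof}
It is enough to increase a finite $q_0$, since we can then do the same for $L^*$. Let $f$ be supported in a ball $B_1$ of radius $t^{1/m}$, with $\av f_{p_0,B_1}=1$. Put $u=e^{-tL}f$ and choose $k$ with $t_k\sim t$. Then $\int|u|^{q_0}\lesssim|B_1|$, and $E_l^{q_0}u\lesssim1$ for $l\le k$. For $l>k$, locality with the exponents $(p_0,q_0)$ and \eqref{canc} give
$$E_l^{q_0}u\le E_l^{q_0}\Phi_lu+E_l^{q_0}(I-\Phi_l)u\lesssim M_2u+2^{(l-k)(\nu-mN)}\le M_2u+1.$$
Let $\alpha\ge\alpha_0$, where $\alpha_0$ is a large constant. The maximal cubes with $\av u_{q_0,P}>\alpha$ cover $\{|u|>\alpha\}$, satisfy $\av u_{q_0,P}\lesssim\alpha$, and lie in $\{M_2u>2c\alpha\}$. Hence
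$$\int_{|u|>\alpha}|u|^{q_0}\lesssim\alpha^{q_0}|\{M_2u>2c\alpha\}|\lesssim\alpha^{q_0-2}\int_{|u|>c\alpha}|u|^2.$$
Multiply by $\epsilon\alpha^{\epsilon-1}$, $0<\epsilon\le1$, and integrate over $(\alpha_0,A)$. The finite quantity $I_A=\int|u|^{q_0}\min\{|u|,A\}^\epsilon$ then satisfies
$$I_A\le\alpha_0^\epsilon\int|u|^{q_0}+C\epsilon I_A,$$
with $C$ independent of $\epsilon$ and $A$. For small $\epsilon$ this gives $\int|u|^{q_0+\epsilon}\lesssim|B_1|$. Therefore $\av u_{q_0+\epsilon,B_2}\lesssim(1+d(B_1,B_2)/t^{1/m})^\nu$. H\"older's inequality between this bound and the hypothesis restores the Gaussian decay for $q_0<q_1<q_0+\epsilon$.
\end{proof}

From now on $p_1,q_1$ are as in Lemma \ref{gehring}.

\subsection{Sparse domination}
Let $\cM(f,g)(x)=\sup_{B\ni x}\av f_{p_0,B}\av g_{q_0',B}$. For bounded $f,g$ with bounded support there are sparse families with $\int\cM(f,g)\lesssim\Lambda(f,g)$. One takes, in each of the adjacent systems of \cite{HK}, the maximal cubes where the product of the averages exceeds $C^i$, $i\in\Z$; see \cite[Lemma 4.7]{LM}. It therefore suffices to prove \eqref{main} with $\int\cM(f,g)$ on the right. Splitting $X$ into annuli and using $(D-\nu)/2>2\nu$, we get
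\begin{equation}\label{tails}
\|f\|_{p_0,Q}\|g\|_{q_0',Q}\lesssim\inf_Q\cM(f,g).
\end{equation}
We use a form of the stopping time argument in \cite{FZ,ZK}.

\begin{lem}\label{stop}
Let $W,\Gamma$ and $W_{n,l}$, $-K\le n\le l\le K$, be non-negative functions. Suppose that $W\lesssim\sum_iW_{n_i,l_i}$ for every partition of $\{-K,\dots,K\}$ into intervals $[n_i,l_i]$. Suppose also that, for $|n|\le K$ and $Q\in\cP_n$,
$$\Big|\Big\{x\in Q:\max_{n\le l\le K}E_l^1W_{n,l}(x)>\inf_Q\Gamma\Big\}\Big|\le|Q|/2.$$
Then $\int W\lesssim\int\Gamma$, uniformly in $K$.
\end{lem}
\begin{proof}
Select all cubes of $\cP_{-K}$. If $Q\in\cP_n$ is selected, select as its children the maximal cubes $P\subset Q$, $P\in\cP_l$, $n\le l\le K$, with $\av{W_{n,l}}_{1,P}>\inf_Q\Gamma$. They have $l>n$ and cover at most half of $Q$. Let $F_Q$ be the rest of $Q$.

Put $W_Q=W_{n,l-1}$ on a child $P\in\cP_l$, and $W_Q=W_{n,K}$ on $F_Q$. Maximality and doubling give $\int_QW_Q\lesssim|Q|\inf_Q\Gamma\le2\int_{F_Q}\Gamma$. At every point, the selected cubes containing it define a partition of $\{-K,\dots,K\}$, so $W\lesssim\sum_Q\chi_QW_Q$. The sets $F_Q$ are disjoint, and the lemma follows.
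\end{proof}

For a finite partition of the domain of $Y$ into intervals $I$, we have
\begin{equation}\label{sub}
\cV_\lambda(Y)\lesssim\sum_I\cV_\lambda(Y|_I),\qquad\cV_\lambda(Y+Z)\lesssim\cV_{\lambda/2}(Y)+\|Z\|_{V^2},
\end{equation}
with absolute constants. For the first inequality, note that each $I$ contains endpoints of at most two increments that are not contained in one interval. If such an increment exceeds $\lambda$, then $|Y|>\lambda/2$ at one of its endpoints.

\subsection{Square functions of large aperture}
For $j\ge0$ and $n\in\Z$ put
$$S_{j,n}f=\Big(\sum_{l\ge n}[\Delta_{l+j}f]_{2,l}^2\Big)^{1/2}.$$
We write $S^*_{j,n}$ for the same operator formed with $L^*$. The next lemma applies to it with $q_1'$ in place of $p_1$.

\begin{lem}\label{square}
Let $p_1\le s<2$ and $Q\in\cP_n$. Let $F$ be bounded with bounded support, let $|f_j|\le F$, and put $\sigma_j=2^{-j\nu\delta_s}S_{j,n}f_j$.

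\textnormal{(i)} $|\{x\in Q:\sup_j\sigma_j>\alpha\}|\lesssim\alpha^{-s}|Q|\,\|F\|_{s,Q}^s$.

\textnormal{(ii)} For $p_1<p\le2$, $\av{S_{j,n}f_j}_{p,Q}\lesssim2^{j\nu\delta_p}\|f_j\|_{p,Q}$.

\textnormal{(iii)} If $s>p_1$ and $c_j\ge0$, then
$$\Big\langle\Big(\sum_j\sigma_j^2\Big)^{1/2}\Big\rangle_{1,Q}\lesssim\|F\|_{s,Q},\qquad\Big\langle\sum_jc_j\sigma_j\Big\rangle_{1,Q}\lesssim\|c\|_{\ell^{s'}}\|F\|_{s,Q}.$$
\end{lem}
\begin{proof}
(i) By \eqref{loc} and \eqref{e3}, the part of $f_j$ outside $Q^*$ contributes at most $C\|F\|_{s,Q}$ to $\sigma_j$ on $Q$. By homogeneity, it remains to prove $|\{\sup_j\sigma_j>C\}|\lesssim\|F\|_s^s$. We use a Calder\'on-Zygmund decomposition adapted to the semigroup, as in \cite{BK03}.

If cubes of arbitrarily negative generation have $\av F_{s,P}>1$, then $|X|\lesssim\|F\|_s^s$ and we are done. Otherwise let $P$ run over the maximal such cubes, and let $i(P)$ be the generation of $P$. Let $\Omega$ be their union, and $\Omega_i$ the union of those with $i(P)=i$. Then $|\Omega|\le\|F\|_s^s$, $\av F_{s,P}\lesssim1$, and $F\le1$ a.e.\ off $\Omega$. Fix $j$, put $b_i=f_j\chi_{\Omega_i}$, and write
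$$\Delta_kf_j=e_k+\Delta_k\sum_{i\le k}b_i,$$
$$e_k=\Delta_k\Big(f_j\chi_{X\setminus\Omega}+\sum_i\Phi_ib_i\Big)+\sum_{i>k}(I-\Phi_i)\Delta_kb_i-\sum_{i\le k}\Phi_i\Delta_kb_i.$$
Locality of $\Phi_i^*$ and Kolmogorov's inequality give
$$\sum_i|\av{\Phi_ib_i,\phi}|\lesssim\int_\Omega M_2\phi\lesssim|\Omega|^{1/2}\|\phi\|_2.$$
By \eqref{canc} and \eqref{loc}, the $i$-th term of each of the last two sums in $e_k$ has $L^2$ norm at most $C2^{-m|i-k|}\|E_i^sb_i\|_2\lesssim2^{-m|i-k|}|\Omega_i|^{1/2}$. Here we used $\|E_k^sb_i\|_2\le\|E_i^sb_i\|_2$ for $k<i$. So \eqref{quad} and Young's inequality give $\sum_k\|e_k\|_2^2\lesssim\|F\|_s^s$, uniformly in $j$. By \eqref{e2}, the contribution of the $e_k$ to $\sigma_j$ has squared $L^2$ norm at most $C2^{-2j\nu\delta_s}\|F\|_s^s$. This is summable in $j$.

For the other term, \eqref{loc}, \eqref{e2} and \eqref{e4} give, with $k=l+j$,
$$2^{-2j\nu\delta_s}\Big[\Delta_k\sum_{i\le k}b_i\Big]_{2,l}(x)^2\lesssim\sum_P|P|\,2^{2(l-i(P))\nu\delta_s}\frac{\rho_l(x,P)^{\nu-D}}{|Q_l(x)|}.$$
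The right side does not depend on $j$. If $x\notin P^*$ and $r=d(x,P)$, then $|Q_l(x)|\gtrsim\rho_l(x,P)^{-\nu}|B(x,r)|$. Thus the term indexed by $P$, summed over $l\in\Z$, is at most
$$C|P|\,(2^{i(P)}r)^{-2\nu\delta_s}|B(x,r)|^{-1}.$$
Its integral over $X\setminus P^*$ is $O(|P|)$. Since $\sum|P^*|\lesssim|\Omega|$, Chebyshev's inequality proves (i).

(ii) For $p=2$, split at $Q^*$ as above and use \eqref{quad} and \eqref{e2}. Then apply the Marcinkiewicz theorem between this bound and (i) with $s=p_1$, for the measures $w_Q\,d\mu$ and $\chi_Q\,d\mu$.

(iii) Normalize $\|F\|_{s,Q}=1$ and fix $p_1<p<s$. Let $\kappa_j>0$ satisfy $\kappa_{j+1}\ge2^{-\nu/(2s)}\kappa_j$, so that $\tau_j=2^{j\nu/s}\kappa_j$ grows at least geometrically. Split $f_j$ over $\{F\le\tau_j\}$ and $\{F>\tau_j\}$, and let $\sigma_j\le\sigma_j'+\sigma_j''$ be the resulting bound. By (ii),
\begin{equation}\label{interp}
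\begin{aligned}
\int_Q\sum_j\kappa_j^s\Big[\Big(\frac{\sigma_j'}{\kappa_j}\Big)^2+\Big(\frac{\sigma_j''}{\kappa_j}\Big)^p\Big]
&\lesssim\int\Big(\sum_{\tau_j\ge F}\tau_j^{s-2}F^2+\sum_{\tau_j<F}\tau_j^{s-p}F^p\Big)w_Q\\
&\lesssim\int F^sw_Q=|Q|.
\end{aligned}
\end{equation}
The choice $\kappa_j=1$ proves the first assertion, since $\ell^p\subset\ell^2$.

For the second, replace $c_j$ by the larger sequence $\sum_i2^{-\epsilon|i-j|}c_i$, where $\epsilon(s'-1)=\nu/(2s)$. This changes $\|c\|_{\ell^{s'}}$ by a bounded factor. Normalize that norm to be $1$ and take $\kappa_j=c_j^{s'-1}$. Then $\sum\kappa_j^s=1$ and
$$c_j\sigma_j=\kappa_j^s\frac{\sigma_j}{\kappa_j}\le\kappa_j^s\big[2+(\sigma_j'/\kappa_j)^2+(\sigma_j''/\kappa_j)^p\big].$$
Now apply \eqref{interp}.
\end{proof}

The exponent $r_0$ arises in the following estimate.

\begin{prop}\label{bil}
Let $f,g$ be bounded with bounded support, $|G_j|\le|g|$ and $c_j\ge0$. Then
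$$\sum_{j\ge0}c_j2^{-j\nu(1/p_0-1/q_0)}\sum_{l\in\Z}\int[\Delta_{l+j}f]_{2,l}\,[\Delta^*_{l+j}G_j]_{2,l}\,d\mu\lesssim\|c\|_{\ell^{r_0}}\int\cM(f,g)\,d\mu.$$
\end{prop}
\begin{proof}
Let $B_l$ be the integrand with index $l$, summed over $j$ with its coefficients, and put $W_{n,l}=B_n+\dots+B_l$. By \eqref{e1} and the Cauchy-Schwarz inequality,
$$E_l^1W_{n,l}\lesssim W_{n,l}\le\sum_jc_j\sigma_j\sigma_j^*,\qquad\sigma_j=2^{-j\nu\delta_{p_0}}S_{j,n}f,\quad\sigma_j^*=2^{-j\nu\delta_{q_0'}}S^*_{j,n}G_j.$$
In the four cases defining $r_0$, we bound this sum respectively by
$$\|c\|_{\ell^\infty}\|\sigma\|_{\ell^2}\|\sigma^*\|_{\ell^2},\qquad\|c\sigma\|_{\ell^1}\|\sigma^*\|_{\ell^\infty},\qquad\|\sigma\|_{\ell^\infty}\|c\sigma^*\|_{\ell^1},\qquad\|c\|_{\ell^1}\|\sigma\|_{\ell^\infty}\|\sigma^*\|_{\ell^\infty}.$$
Lemma \ref{square}(i) controls $\|\sigma\|_{\ell^\infty}$ and $\|\sigma^*\|_{\ell^\infty}$. The other factors involving $\sigma$ occur only when $p_0>1$, and those involving $\sigma^*$ only when $q_0'>1$. By Lemma \ref{gehring}, Lemma \ref{square}(iii) applies to them. Thus the sum is at most $C\|c\|_{\ell^{r_0}}\|f\|_{p_0,Q}\|g\|_{q_0',Q}$ on at least half of every $Q\in\cP_n$. Apply \eqref{tails} and Lemma \ref{stop} with $W=W_{-K,K}$, and let $K\to\infty$.
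\end{proof}

We shall combine this with an elementary observation. Suppose that $T:L^2(X)\to L^2(X;H)$ is bounded and $\|\chi_QT\chi_{Q'}\|\le A\rho_l(Q,Q')^{-a}$ for $Q,Q'\in\cP_l$, with $a>D+2\nu$. Summing over $Q'$ gives $E_l^2Th\lesssim A[h]_{2,l}$, whence
\begin{equation}\label{pair}
|\av{Th,G}|\lesssim A\int[h]_{2,l}[G]_{2,l}\,d\mu.
\end{equation}

\section{Sparse domination for holomorphic multipliers}
The $V^q$ norms decrease with $q$. By Lemma \ref{gehring}, we may therefore assume that
\begin{equation}\label{qsmall}
2<q<q_1,\qquad qq_0/2\le q_1.
\end{equation}

\subsection{The semigroup part}
We begin with a substitute for Burkholder's inequality.

\begin{lem}\label{burk}
Let $h_k\in L^2(X)$, $n<k\le K$, satisfy $\sum_k(E_k^2h_k)^2\le1$ on $X$. Then for $Q\in\cP_n$,
$$\Big\langle\max_{n\le l\le K}E_l^{q_1}\Big(\sum_{n<k\le l}\Delta_kh_k\Big)\Big\rangle_{q,Q}\lesssim1.$$
\end{lem}
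\begin{proof}
Put $Z=\sum_k\Delta_kh_k$. Let $\phi$ be bounded and supported in $Q'\in\cP_n$. Lemma \ref{square}(ii) for $L^*$ gives
$$|\av{Z,\phi}|\le\sum_k\int E_k^2h_k\,E_k^2\Delta_k^*\phi\le\int S^*_{0,n}\phi\lesssim\sum_{Q''\in\cP_n}|Q''|\,\|\phi\|_{q',Q''}\lesssim|Q'|\av\phi_{q',Q'}.$$
Hence $E_n^qZ\lesssim1$ on $X$. Next write
$$\sum_{n<k\le l}\Delta_kh_k=\Phi_lZ+\sum_{k\le l}(I-\Phi_l)\Delta_kh_k-\sum_{k>l}\Phi_l\Delta_kh_k.$$
We have $E_i^2h_k\le1$ for $i\le k$. By \eqref{canc}, the $E_l^{q_1}$ averages of the terms in the last two sums are $O(2^{-(l-k)(mN-\nu)})$ and $O(2^{-(k-l)m})$. On $Q$, locality, \eqref{e1} and \eqref{e3} give
$$E_l^{q_1}\Phi_lZ\lesssim[Z]_{2,l}\lesssim M_2(Z\chi_{Q^*})+1.$$
Since $M_2$ is bounded on $L^q$, the lemma follows.
\end{proof}

The chaining step concerns a single path. Put $\eta(s)=(1-|s|)_+$ and $\gamma=1/2-1/q$.

\begin{lem}\label{chain}
For each $\lambda>0$ there are $\pi_j\ge0$ with $\sum_{j\ge0}\pi_j\le C_q$ and the following property. Let $Y$ be Lipschitz on $\R$, zero on $(-\infty,0]$ and constant on $[1,\infty)$. Put
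$$Z_{j,i}=\int\eta(2^js-i)Y'(s)\,ds\quad(0\le i\le2^j),\qquad U=\sum_j\pi_j2^{j\gamma}\Big(\sum_i|Z_{j,i}|^q\Big)^{1/q}.$$
Then $\cV_\lambda(Y)\lesssim1+U^{q/2}$, uniformly in $\lambda$.
\end{lem}
\begin{proof}
Let $Y_j$ be the step function of averages of $Y$ over dyadic intervals of length $2^{-j}$. Its jump at $i2^{-j}$ is $Z_{j,i}$. The values of $Y_j-Y_{j-1}$ are $\pm Z_{j,i}/2$ with $i$ odd. So, with $Y_{-1}=0$,
$$\|Y_j-Y_{j-1}\|_{V^q}\lesssim\|(Z_{j,i})_i\|_{\ell^q}.$$
Let $J\ge0$ be the least integer with $2^{-J}\le\lambda^2$, and put $\pi_j=2^{-j\gamma}+2^{-|j-J|\gamma}$. Summing the last inequality gives $\|Y\|_{V^q}\lesssim U$ and $\|Y-Y_J\|_{V^q}\lesssim2^{-J\gamma}U$.

If $\lambda>1$, then $\lambda^2N_\lambda(Y)\le\|Y\|_{V^q}^q$. If $\lambda\le1$, then $2^J\sim\lambda^{-2}$. Since $Y_J$ has at most $2^J+1$ jumps,
$$N_\lambda(Y)\le2^J+1+\lambda^{-q}\|Y-Y_J\|_{V^q}^q\lesssim\lambda^{-2}(1+U^q).\qedhere$$
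\end{proof}

The next proposition is the main step towards Theorem \ref{A}.

\begin{prop}\label{time}
Let $Q\in\cP_n$ and $g_k\in L^2(X)$, $n<k\le K$. Put $v_l=\sum_{n<k\le l}\Delta_kg_k$ and $G=\{x\in Q:\sum_k[g_k]_{2,k}(x)^2\le1/4\}$. Then, uniformly in $\lambda$ and $K$,
$$\int_G\max_{n\le l\le K}\big(E_l^{q_0}\cV_\lambda(v_n,\dots,v_l)\big)^2\,d\mu\lesssim|Q|.$$
\end{prop}
\begin{proof}
\textbf{Step 1: the clock.} Define $A_n=0$ and
$$a_k^2=\sum_{n<i\le k}2^{(i-k)/2}[g_i]_{2,i}^2,\qquad A_k=\sum_{n<i\le k}a_i^2.$$
Then $A_K\le1$ on $G$. We discard any initial indices with $g_k=0$, so that $a_k>0$ everywhere. Let $\rho=\rho_k(x,y)$. By \eqref{e1}, $\rho^{-D}\le a_k(y)/a_k(x)\le\rho^D$, and for $i\le k$,
$$|a_i(y)^2-a_i(x)^2|\le(\rho_i(x,y)^{2D}-1)a_i(x)^2\lesssim2^{i-k}\rho^{2D}a_i(x)^2\le2^{(i-k)/2}\rho^{2D}a_k(x)^2.$$
Summing, we obtain
\begin{equation}\label{clock}
|A_i(y)-A_i(x)|\lesssim\rho^{2D}a_k(x)^2\qquad(i\le k).
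\end{equation}

Fix $h=2^{-j}$ and $s_0=ih$, and put
$$\theta_k=\theta_k^{j,i}=\frac1{a_k^2}\int_{A_{k-1}}^{A_k}\eta\Big(\frac{s-s_0}h\Big)ds,\qquad\varepsilon_k=\frac{a_k^3h}{(h+a_k^2+|A_k-s_0|)^2}.$$
At every point of $X$ we have $0\le\theta_k\le1$ and
\begin{equation}\label{sums}
\sum_k\theta_ka_k^2\le h,\qquad\sum_k\varepsilon_k\le h\int_\R(h+|s-s_0|)^{-3/2}\,ds=4h^{1/2}.
\end{equation}
We claim that
\begin{equation}\label{osc}
a_k(x)|\theta_k(y)-\theta_k(x)|\lesssim\rho_k(x,y)^{6D}\varepsilon_k(x).
\end{equation}
Write $a=a_k(x)$. By \eqref{clock} and the Lipschitz continuity of $\eta$, the difference $\theta_k(y)-\theta_k(x)$ is $O(\rho^{2D}a^2/h)$. Since $\theta_k\le h/a_k^2$, it is also $O(\rho^{2D}h/a^2)$. Thus the left side of \eqref{osc} is $O(\rho^{2D}a^3h/(h+a^2)^2)$. By \eqref{clock}, it vanishes unless $|A_k(x)-s_0|\lesssim h+\rho^{2D}a^2$. This proves \eqref{osc}.

\textbf{Step 2: increments in the new time.} Define
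$$Z^*_{j,i}(x)=\max_{n\le l\le K}\Big\langle\sum_{n<k\le l}\theta_k(x)\Delta_kg_k\Big\rangle_{q_1,Q_l(x)}.$$
Here the coefficients are frozen at $x$. We show that
\begin{equation}\label{incr}
\av{Z^*_{j,i}}_{q,Q}\lesssim h^{1/2}.
\end{equation}
Let $h_k=\theta_kg_k$. By \eqref{osc}, $E_k^2h_k\le a_k\theta_k+C\varepsilon_k$. So \eqref{sums} gives $\sum_k(E_k^2h_k)^2\lesssim h$ on $X$. Put
$$e_k(y)=\sup_{x\in Q_k(y)}|\theta_k(x)\Delta_kg_k(y)-\Delta_kh_k(y)|,\qquad e=\chi_Q\sum_ke_k.$$
On $Q$ we have
$$Z^*_{j,i}\le\max_lE_l^{q_1}\Big(\sum_{n<k\le l}\Delta_kh_k\Big)+\max_lE_l^{q_1}e.$$
Lemma \ref{burk} gives the required bound for the first term.

For the second, fix $x\in P\in\cP_k$. On $P$,
$$e_k\le\big(\sup_P|\theta_k-\theta_k(x)|\big)|\Delta_kg_k|+|\Delta_k((\theta_k-\theta_k(x))g_k)|.$$
We have $\av{g_k}_{2,P'}\le\rho_k(x,P')^Da_k(x)$ for $P'\in\cP_k$. Locality of $\Delta_k$ and \eqref{osc} therefore give $\av{e_k}_{q_1,P}\lesssim\varepsilon_k(x)$. Thus the functions $\bar e_k=E_k^{q_1}e_k$ satisfy $\sum_k\bar e_k\lesssim h^{1/2}$ everywhere. This implies $\av e_{q_1,Q}\lesssim h^{1/2}$. That is immediate if $q_1=\infty$, and otherwise H\"older's inequality gives
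$$\int_Qe^{q_1}\le\int_Q\Big(\sum_k\bar e_k\Big)^{q_1-1}\sum_k\bar e_k^{\,1-q_1}e_k^{q_1}\lesssim h^{(q_1-1)/2}\int_Q\sum_k\bar e_k\lesssim h^{q_1/2}|Q|.$$
The operator $\max_lE_l^{q_1}$ is of weak type $(q_1,q_1)$, and $q<q_1$. Kolmogorov's inequality completes the proof of \eqref{incr}.

\textbf{Step 3: chaining.} With $\pi_j$ from Lemma \ref{chain}, put
$$U^*=\sum_j\pi_j2^{j\gamma}\Big(\sum_{i=0}^{2^j}(Z^*_{j,i})^q\Big)^{1/q}.$$
By \eqref{incr}, $\av{U^*}_{q,Q}\lesssim\sum_j\pi_j2^{j(\gamma+1/q-1/2)}\lesssim1$.

Fix $x\in G$ and $l$. For $y\in Q_l(x)$, let $Y$ be the piecewise linear path with $Y(A_k(x))=v_k(y)$ for $n\le k\le l$, constant outside $[0,A_l(x)]$. Lemma \ref{chain} applies, and the coefficients of this path are
$$Z_{j,i}=\sum_{n<k\le l}\theta_k^{j,i}(x)\Delta_kg_k(y).$$
Hence $\cV_\lambda(v_n(y),\dots,v_l(y))\lesssim1+U(y)^{q/2}$. Since $q\le q_1$, Minkowski's inequality gives $\av U_{q_1,Q_l(x)}\le U^*(x)$. By \eqref{qsmall},
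$$E_l^{q_0}\cV_\lambda(v_n,\dots,v_l)(x)\lesssim1+U^*(x)^{q/2}.$$
Square and integrate over $G$.
\end{proof}

\begin{prop}\label{long}
For bounded $f,g$ with bounded support, $\int\cV_\lambda(\Phi_kf:k\in\Z)|g|\lesssim\int\cM(f,g)$, uniformly in $\lambda$.
\end{prop}
\begin{proof}
Put $g_k=\Theta(t_kL)\Delta_kf$. By \eqref{fact}, $\Phi_lf=\Phi_nf+v_l$, and by \eqref{loc}, $[g_k]_{2,k}\lesssim[\Delta_kf]_{2,k}$. Fix $Q\in\cP_n$ and let $\alpha=A\|f\|_{p_0,Q}$, where $A$ is a large constant. By Lemma \ref{square}(i), $\sum_{k>n}[g_k]_{2,k}^2\le\alpha^2/4$ outside a subset of $Q$ of measure at most $|Q|/8$.

Apply Proposition \ref{time} to $g_k/\alpha$ and $\lambda/\alpha$. We also have $\av{\Phi_nf}_{q_0,Q}\lesssim\|f\|_{p_0,Q}$ by locality and \eqref{e2}. Together with the weak type bounds for dyadic maximal operators, this shows that on at least half of $Q$,
$$\max_{n\le l\le K}E_l^{q_0}\cV_\lambda(\Phi_nf,\dots,\Phi_lf)\lesssim\|f\|_{p_0,Q},\qquad\max_{n\le l\le K}E_l^{q_0'}g\lesssim\|g\|_{q_0',Q}.$$
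By H\"older's inequality, \eqref{tails} and \eqref{sub}, Lemma \ref{stop} applies to $W_{n,l}=\cV_\lambda(\Phi_nf,\dots,\Phi_lf)|g|$ and $W=W_{-K,K}$. Let $K\to\infty$.
\end{proof}

\subsection{The $H_0^\infty$ part}
\begin{lem}\label{hol}
If $\psi\in H_0^\infty(\Sigma_\vartheta)$ and $\omega<\vartheta<\pi/2$, then $\int|\psi(\cdot L)f|_H\,|g|\lesssim\int\cM(f,g)$.
\end{lem}
\begin{proof}
The left side equals $\av{\psi(\cdot L)f,G}$ for an $H$-valued $G$ with $|G|\le|g|$. The sum $\sum_k(\Phi_k-\Phi_{k-1})f$ converges to the component of $f$ in $\overline{\operatorname{Ran}L}$. By \eqref{quad} and \eqref{fact},
$$\av{\psi(\cdot L)f,G}=\sum_k\av{F_k(L)\Delta_kf,\Delta_k^*G},\qquad F_k(z)=\psi(\cdot\,z)\Theta(t_kz)\in H.$$
On $\Sigma_\vartheta$ we have $|F_k(z)|_H\lesssim|t_kz|^{N-2}e^{-c|t_kz|}$. Choose $\omega<\vartheta'<\vartheta$ and $\pi/2-\vartheta'<\phi<\pi/2-\omega$. In the Cauchy integral for $F_k(L)$ over $\partial\Sigma_{\vartheta'}$, express the resolvent as a Laplace transform of the semigroup. This gives
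$$F_k(L)=\sum_\pm\int_{e^{\pm i\phi}\R_+}\eta_\pm(z)e^{-zL}\,dz,$$
$$|\eta_\pm(z)|_H\lesssim\int_0^\infty(t_kr)^{N-2}e^{-cr(t_k+|z|)}\,dr\lesssim\frac{t_k^{N-2}}{(t_k+|z|)^{N-1}}.$$
By \eqref{DG}, $\|\chi_QF_k(L)\chi_{Q'}\|\lesssim\rho_k(Q,Q')^{-m(N-2)}$ for $Q,Q'\in\cP_k$. Now use \eqref{pair} with $l=k$, and Proposition \ref{bil} with $c=(1,0,0,\dots)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume $\vartheta<\pi/2$. Write $\varphi(z)=\varphi(0)\Phi(4z)+\psi(z)$, with $\psi\in H_0^\infty(\Sigma_\vartheta)$. The functions $z\psi'(z)$ and $z\Phi'(z)$ belong to $H_0^\infty$ on every smaller sector. By \eqref{sob} with $R=1$, Lemma \ref{hol} controls $\|\psi(tL)f\|_{V^2}$.

For $t_k\le t<t_{k-1}$ write $\Phi(4tL)f=\Phi_kf+Z(t)$. Then
$$\|Z\|_{V^2}^2\lesssim\sum_k\Big(\int_{t_k}^{t_{k-1}}|\partial_t\Phi(4tL)f|\,dt\Big)^2\lesssim\int_0^\infty|tL\Phi'(tL)f|^2\,\frac{dt}t,$$
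so Lemma \ref{hol} controls this term as well. Proposition \ref{long} and \eqref{sub} finish the proof.
\end{proof}

\section{Sparse domination under critical Besov regularity}
Now $L$ is non-negative self-adjoint. At the endpoint we cannot afford the factor $2^{j\epsilon}$ lost in the localization of $\varphi_j(tL)$ in \cite[Section 4.2]{Ch}. We avoid it by polynomial approximation, a device familiar from Carne's bound for Markov chains \cite{Ca}.

\subsection{Localization without loss}
\begin{lem}\label{poly}
Let $a\ge1$ be an integer and $F\in C^a([0,1];H)$. For measurable $E,E'$,
$$\|\chi_EF(e^{-t_kL})\chi_{E'}\|_{L^2\to L^2(H)}\lesssim\rho_k(E,E')^{-a}\|F\|_{C^a}.$$
\end{lem}
\begin{proof}
The spectral theorem gives $\|F(e^{-t_kL})\|\le\sup|F|_H$. We may therefore assume that $R=2^kd(E,E')$ is large, and that $\|F\|_{C^a}=1$. Let $n=\lfloor\epsilon R\rfloor$, with $\epsilon>0$ to be fixed.

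Jackson's approximants are given by linear integral operators, so his theorem holds for $H$-valued functions. It gives a polynomial $p(y)=\sum_{i\le n}b_iy^i$ with $\sup_{[0,1]}|F-p|_H\lesssim n^{-a}$. The coefficients of a polynomial of degree $n$ bounded on $[0,1]$ grow at most exponentially in $n$, so $\sum|b_i|_H\lesssim C_0^n$ with $C_0$ absolute. The constant term does not contribute to $\chi_Ep(e^{-t_kL})\chi_{E'}$. For $1\le i\le n$, \eqref{DG} gives
$$\|\chi_Ee^{-it_kL}\chi_{E'}\|\lesssim\exp\big(-c(R^m/n)^{1/(m-1)}\big)\le e^{-cR}.$$
Choose $\epsilon\le1$ with $C_0^\epsilon\le e^{c/2}$. The norm in question is then $O(n^{-a}+e^{-cR/2})=O(R^{-a})$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
By Theorem \ref{A} and \eqref{sub}, we may assume $\varphi(0)=0$. Put $c_j=2^{j\beta_0}|\varphi_j|_H$. By \eqref{sob} with $R=2^j$ and Bernstein's inequality, for a.e.\ $x$,
$$\|\varphi_j(\cdot L)f(x)\|_{V^2}\lesssim2^{j/2}|\varphi_j(\cdot L)f(x)|_H.$$
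The right side has $L^2$ norm at most $c_j2^{j(1/2-\beta_0)}\|f\|_2$, which is summable. Hence $\sum_j\varphi_j(tL)f(x)$ converges in $V^2$ for a.e.\ $x$, and gives a continuous version of $\varphi(tL)f$. For suitable $H$-valued $G_j$ with $|G_j|\le|g|$, we obtain
$$\int\|\varphi(\cdot L)f\|_{V^2}|g|\,d\mu\lesssim\sum_j2^{j/2}|\av{\varphi_j(\cdot L)f,G_j}|.$$

Choose $\psi\in C_c^\infty(0,\infty)$ with $\sum_k\psi(t_k\xi)(t_k\xi)^2e^{-2t_k\xi}=1$ for $\xi>0$. Put $F_{j,k}(\xi)=\varphi_j(\cdot\,\xi)\psi(t_k\xi)\in H$. By the spectral theorem,
$$\av{\varphi_j(\cdot L)f,G_j}=\sum_k\av{F_{j,k}(L)\Delta_kf,\Delta_kG_j}.$$
As a function of $y=e^{-t_k\xi}$, $F_{j,k}$ is supported in a fixed compact subset of $(0,1)$. Since dilations are isometries of $H$, its $C^a$ norm is $O(2^{ja}|\varphi_j|_H)$ for every integer $a\ge0$. Lemma \ref{poly} and the spectral theorem give, for $Q,Q'\in\cP_{k-j}$,
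$$\|\chi_QF_{j,k}(L)\chi_{Q'}\|\lesssim|\varphi_j|_H\min\{1,2^{ja}\rho_k(Q,Q')^{-a}\}\lesssim|\varphi_j|_H\,\rho_{k-j}(Q,Q')^{-a}.$$
Apply \eqref{pair} with $l=k-j$, and note that $2^{j/2}|\varphi_j|_H=c_j2^{-j\nu(1/p_0-1/q_0)}$. Proposition \ref{bil} yields
$$\int\|\varphi(\cdot L)f\|_{V^2}|g|\,d\mu\lesssim\|c\|_{\ell^{r_0}}\int\cM(f,g)\,d\mu.$$
Since $\cV_\lambda\lesssim\|\cdot\|_{V^2}$, the theorem follows.\qed

\section{Sharpness of the regularity condition}
\emph{The idea of the construction.} The example in \cite{Ch} has a resonance joining two distant cavities. To detect the index $r$, we need infinitely many resonances concentrated at the same two points. We place nested layered mirrors near the ends of an interval, each tuned to one frequency. Rough coefficients are a known way to trap eigenfunctions; see \cite{CZ}.

Fix $\nu\ge1$. Let $X=[0,2]$ and $d\mu=w\,dx$, where
$$w(x)=w(2-x)=x^{\nu-1}\kappa(x)\quad(0<x\le1),\qquad1\le\kappa\le2.$$
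This space has doubling exponent $\nu$. Let $L=-w^{-1}(wu')'$ be the operator of the Dirichlet form $\int|u'|^2\,d\mu$, closed from the Lipschitz functions. Since $w$ is comparable to a unimodal weight, on every interval $I$ we have
$$\int_I|u-u(x_I)|^2\,d\mu\le2(\operatorname{diam}I)^2\int_I|u'|^2\,d\mu,$$
where $x_I$ is the point of $\overline I$ nearest to $1$. For strongly local regular Dirichlet forms, doubling and the Poincar\'e inequality in the intrinsic metric imply Gaussian upper bounds \cite{St}. So the Markov semigroup $e^{-tL}$ satisfies (GGE$_{1,\infty,2}$) for every $\kappa$.

Let $u_z$ be the solution of $Lu=z^2u$ that is regular at $0$, namely
\begin{equation}\label{volt}
u_z(x)=1-z^2\int_0^x\frac1{w(s)}\int_0^sw(y)u_z(y)\,dy\,ds.
\end{equation}
Since $w(s)^{-1}\int_0^sw\le2s$ for $s\le1$, we have $|u_z-1|\le1/3$ on $[0,1/(2|z|)]$ when $|z|\ge1$. Put $\mathcal W_\kappa(z)=2u_z(1)(wu_z')(1)$. For non-real $z^2$, the kernel of $(L-z^2)^{-1}$ with respect to $\mu$ is
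\begin{equation}\label{green}
u_z(x)u_z(2-y)/\mathcal W_\kappa(z)\qquad(x<y).
\end{equation}
Iterating \eqref{volt} shows that, for fixed $z$, $\mathcal W_\kappa(z)$ is continuous under a.e.\ convergence of $\kappa$.

\begin{prop}\label{res}
There are $\kappa$ and numbers $R_k$, with $R_{k+1}\ge2R_k\ge2$, such that $|\mathcal W_\kappa(R_k+i)|\lesssim R_k^{1-\nu}$ for all $k$.
\end{prop}

We prove this at the end of the section.

\begin{proof}[Proof of Theorem \ref{C}]
Take $\kappa$ from Proposition \ref{res}. If $\beta<\beta_0$, we may increase $\beta$ so that $\beta>1/2$. Put $E=[0,1/2]$, $E'=[3/2,2]$, and
$$\mathcal N(\varphi)=\|\chi_E\varphi(L)\chi_{E'}\|_{p_0\to q_0}.$$
A cube meeting both $E$ and $E'$ has measure comparable to $|X|$, and a sparse family has total measure $O(|X|)$. So $\varphi(L)\in S(p_0,q_0)$ implies $\mathcal N(\varphi)<\infty$. If this held for all $\varphi\in\Lambda^\beta_{2,r}$, the uniform boundedness principle would give
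\begin{equation}\label{ubp}
\mathcal N(\varphi)\lesssim\|\varphi\|_{\Lambda^\beta_{2,r}}.
\end{equation}

Let $z_k=R_k+i$, $u_k=u_{z_k}$, and
$$\phi_k(\xi)=R_k^{3/2-\beta_0}\big[(\xi-z_k^2)^{-1}+z_k^{-2}e^{-\xi/R_k^2}\big].$$
Put $\xi=R_k^2e^s$. The $a$-th derivative of $\phi_k$ in $s$ is $O(R_k^{-1/2-\beta_0}(|s|+1/R_k)^{-a-1})$ for $|s|\le1$, and $O(R_k^{-1/2-\beta_0}e^{-|s|})$ otherwise. Hence $\|\phi_k\|_{\Lambda^a}\lesssim R_k^{a-\beta_0}$. By \eqref{green}, Proposition \ref{res} and the Gaussian bound, the kernel of $\phi_k(L)$ on $E\times E'$ is
$$\gamma_ku_k(x)u_k(2-y)+O(R_k^{-1}),\qquad|\gamma_k|\gtrsim R_k^{\nu(1/p_0'+1/q_0)}.$$
Also $\|u_k\|_{L^s(E)}\gtrsim R_k^{-\nu/s}$ for $1\le s\le\infty$. Therefore $\mathcal N(\phi_k)\gtrsim1$ for large $k$. For $\beta<\beta_0$ we have $\|\phi_k\|_{\Lambda^\beta_{2,1}}\lesssim R_k^{\beta-\beta_0}\to0$, which contradicts \eqref{ubp}.

Now let $\beta=\beta_0$ and $r>r_0$, and put $\varphi=\sum_{k\le J}\epsilon_k\phi_k$ with $|\epsilon_k|=1$. By \eqref{lac}, $\|\varphi\|_{\Lambda^{\beta_0}_{2,r}}\lesssim J^{1/r}$. If $p_0=1$, let $y\to2$ in the continuous main part of the kernel. This gives
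$$\mathcal N(\varphi)\ge\Big\|\sum_{k\le J}\epsilon_k\gamma_ku_k\Big\|_{L^{q_0}(E)}-C.$$
For $q_0=\infty$, choose the phases so that $\epsilon_k\gamma_k>0$ and evaluate at $x=0$. The norm is then at least $cJ$. For $q_0<\infty$, the average of its $q_0$-th power over all signs is at least $\sum_{k\le J}\|\gamma_ku_k\|_{L^{q_0}(E)}^{q_0}\gtrsim J$. If $p_0>1$ and $q_0=\infty$, exchange the roles of $x$ and $y$, and use $p_0'$ in place of $q_0$.

In every case $\mathcal N(\varphi)\ge cJ^{1/r_0}-C$ for some choice of $\epsilon_k$. Letting $J\to\infty$ contradicts \eqref{ubp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
\textbf{Step 1: one mirror.} We first work on $(0,\infty)$ at frequency $1$. For $\kappa\equiv1$, the solution of \eqref{volt} is $u_0(x)=c\,x^{1-\nu/2}J_{\nu/2-1}(x)$. Let $x_1<y_1<x_2<y_2<\cdots$ be the interlacing positive zeros $x_n$ of $u_0$ and $y_n$ of $u_0'$. Both sequences are $\pi n+O(1)$. Define $\kappa_*=2$ on $\bigcup_n(x_n,y_n)$, and $\kappa_*=1$ elsewhere. The continuity of $u$ and $wu'$ shows that the solution for $\kappa_*$ equals $2^{-n}u_0$ on $[x_n,x_{n+1}]$.

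For any solution $u$ at frequency $\zeta$, put $v=x^{(\nu-1)/2}u$ and $V=(v,v')$. Between the jumps of $\kappa_*$,
$$v''+\zeta^2v=c_\nu x^{-2}v,\qquad c_\nu=(\nu-1)(\nu-3)/4.$$
At a jump, $V$ is multiplied by a matrix
$$\begin{pmatrix}1&0\\O(1/x)&\tau\end{pmatrix},\qquad\tau=\tfrac12\text{ at }x_n,\quad\tau=2\text{ at }y_n.$$
Its determinant is $\tau$ and its squared Hilbert-Schmidt norm is $1+\tau^2+O(x^{-2})$. So its operator norm is $\max\{1,\tau\}+O(x^{-2})$. Let $n(x)=\#\{n:y_n<x\}$ and $x_0=x_1/2$. It follows that for $\zeta=1$ the propagator from $y\ge x_0$ to $x\ge y$ has norm $O(2^{n(x)-n(y)})$. For the solution $V_1$ found above, $|V_1(x)|\lesssim2^{-n(x)}$.

Now take $\zeta=1+i/R$, with $R$ large, and let $V_\zeta$ correspond to the regular solution. Then $|V_\zeta(x_0)-V_1(x_0)|\lesssim1/R$ and $|\zeta^2-1|\lesssim1/R$. By Duhamel's formula, $b(x)=2^{-n(x)}|V_\zeta(x)|$ satisfies
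$$b(x)\lesssim4^{-n(x)}+\frac1R+\frac1R\int_{x_0}^xb(y)\,dy.$$
Choose $n$ with $4^n\le R<4^{n+1}$, and a point $T\in(y_n,x_{n+1})$. Then $T\sim\log R$. Integrating the inequality over $(x_0,T)$ gives $\int_{x_0}^Tb\lesssim1$. Inserting this bound back, we find
\begin{equation}\label{mirror}
|V_\zeta(T)|\lesssim2^n(4^{-n}+R^{-1})\lesssim R^{-1/2}.
\end{equation}

\textbf{Step 2: inserting the mirror.} Let $\kappa:[0,1]\to[1,2]$ be smooth and equal to $1$ near $0$. For large $R$, define $\tilde\kappa(x)=\kappa_*(Rx)$ for $x\le T/R$, and $\tilde\kappa=\kappa$ elsewhere. Let $u_z$ be the solution for $\tilde\kappa$ with $z=R+i$. On $[T/R,1]$ put $v=w^{1/2}u_z$. Scaling \eqref{mirror} gives $|v|+|v'|/R\lesssim R^{-\nu/2}$ at $T/R$. Moreover
$$v''+z^2v=\mathsf Pv,\qquad|\mathsf P|=|(w^{1/2})''/w^{1/2}|\le|c_\nu|x^{-2}+C_\kappa.$$
In the variables $(v,v'/R)$, this is a rotation plus a perturbation whose norm has integral at most
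$$\frac1R\int_{T/R}^1\big(|\mathsf P|+|z^2-R^2|\big)\,dx\le\frac{|c_\nu|}T+\frac{C_\kappa}R+3.$$
This is at most $4$ for large $R$. Gronwall's inequality gives $|v(1)|+|v'(1)|/R\lesssim R^{-\nu/2}$. Hence, for all $R$ beyond a threshold depending on $\kappa$,
\begin{equation}\label{small}
|\mathcal W_{\tilde\kappa}(R+i)|=2|v(1)|\,\Big|v'(1)-\frac{w'(1)}{2w(1)}v(1)\Big|<C_*R^{1-\nu},
\end{equation}
where $C_*$ depends only on $\nu$.

\textbf{Step 3: iteration.} Start from $\kappa_0=1$. Suppose that $\kappa_{k-1}$ is smooth, equals $1$ near $0$, and satisfies the strict inequality \eqref{small} at $R_1,\dots,R_{k-1}$. Apply Step 2. As $R\to\infty$, the interval $[0,T/R]$ shrinks to $0$. By the continuity of $\mathcal W$ in $\kappa$, the earlier inequalities persist if $R=R_k\ge2R_{k-1}$ is large enough. For the same reason, all $k$ inequalities persist when we smooth out the finitely many jumps of $\tilde\kappa$ on short enough intervals.

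This defines $\kappa_k$, which we may take equal to $\kappa_{k-1}$ outside $[0,1/k]$. The pointwise limit $\kappa$ satisfies $|\mathcal W_\kappa(R_k+i)|\le C_*R_k^{1-\nu}$ for all $k$.
\end{proof}

\section{Weighted consequences and applications}
\subsection{Weighted estimates for spectral multipliers}
\begin{proof}[Proof of Corollary \ref{D}]
By \cite[Proposition 6.4]{BFP}, $\Lambda(f,g)$ is at most a constant times the stated weight factor times $\|f\|_{L^p(w)}\|g\|_{L^{p'}(w^{1-p'})}$. Duality in \eqref{main} proves the claim for bounded $f$ with bounded support. For general $f$, take such approximants converging rapidly in $L^p(w)$. Their orbits converge in $V^q$ almost everywhere. Since $N_\lambda$ is lower semicontinuous under pointwise convergence, Fatou's lemma applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Here $r_0=\infty$ and $\beta_0=\delta+1/2$. Decompose $(1-\xi)_+^\delta-e^{-\xi}$ smoothly into pieces where $1-\xi\sim2^{-k}$, and decompose $(1+\xi)^{-\beta_0}e^{i\xi}-e^{-\xi}$ into pieces where $\xi\sim2^k$. In both cases the remainder belongs to every $\Lambda^a$. Direct differentiation shows that the $k$-th piece has $\Lambda^a$ norm $O(2^{k(a-\beta_0)})$. By \eqref{lac}, both functions lie in $\Lambda^{\beta_0}_{2,\infty}$, and Theorem \ref{B} applies.
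\end{proof}

\subsection{An example of $L$}
Let $L=-\operatorname{div}(A\nabla)$ on $\R^n$, where $A$ is bounded, measurable, uniformly elliptic and \emph{complex}. This operator is $\omega$-accretive for some $\omega<\pi/2$, and its semigroup is in general not positive. Let $(p_-(L),p_+(L))$ be the interior of the interval on which the semigroup is uniformly bounded. By \cite{A07}, (GGE$_{p_0,q_0,2}$) holds whenever $p_-(L)<p_0<2<q_0<p_+(L)$. Theorem \ref{A} therefore gives, for $q>2$,
$$\big\|\,\|e^{-tL}f\|_{V^q}\big\|_p+\sup_{\lambda>0}\big\|\lambda N_\lambda(e^{-tL}f)^{1/2}\big\|_p\lesssim\|f\|_p,\qquad p_-(L)<p<p_+(L),$$
together with the weighted bounds of Corollary \ref{D}. In particular $e^{-tL}f\to f$ a.e.\ as $t\to0$ for such $p$. By the definition of $p_\pm(L)$, this is the largest possible open range. On $\R^n$ it extends the maximal theorem of \cite{CD} to variations and jumps, and to that whole range.

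\end{document}
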